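\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xn}{|\!|\!|}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonradial solutions of the Keller--Segel model]{Global nonradial solutions of the Keller--Segel model and the Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parabolic-elliptic Keller--Segel system in $\R^d$, $d\ge3$, is shown to have a global-in-time classical solution for every nonnegative measure $u_0$ such that $-\Delta\ge\frac{d+K}{8}u_0$, where $K$ is an absolute constant. This is false with $d-2$ in place of $d+K$. Consequently, the criterion of Biler, Karch and Pilarczyk extends to data with no symmetry and no additional regularity, and its constant $2\sigma_d$ changes only by a factor $1-O(1/d)$.
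\end{abstract}

\maketitle

\section{The parabolic-elliptic model of chemotaxis}

\subsection*{The Cauchy problem}
This paper is devoted to nonnegative solutions of the problem
\begin{equation}\label{KS}
\begin{aligned}
&u_t-\Delta u+\nabla\cdot(u\nabla v)=0,\qquad \nabla v=\nabla E_d*u, &&x\in\R^d,\ t>0,\\
&u(\cdot,0)=u_0,
\end{aligned}
\end{equation}
where $d\ge3$, $E_d(x)=\frac{1}{(d-2)\sigma_d}|x|^{2-d}$, and $\sigma_d$ is the area of the unit sphere. It describes diffusing cells attracted by a chemical which they produce, as well as clouds of self-gravitating particles. The equation is invariant under the scaling $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$ and has the singular steady state of Chandrasekhar
$$u_C(x)=\frac{2(d-2)}{|x|^2}.$$

\subsection*{Radial solutions}
Biler, Karch and Pilarczyk \cite[Theorem 2.1]{BKP} proved that a radial datum $u_0\ge0$ gives a global-in-time solution if
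\begin{equation}\label{rad}
\xn u_0\xn\equiv\sup_{R>0}R^{2-d}\int_{\{|x|<R\}}u_0\dd x<2\sigma_d=\xn u_C\xn
\end{equation}
and if, in addition, $u_0$ belongs to the Morrey space $M^p(\R^d)$ with a suitable $p>d/2$. Naito \cite{N} showed that $2\sigma_d$ cannot be increased when $d\ge10$, and found global solutions with a larger concentration when $3\le d\le9$. Selfsimilar solutions emanating from $\varepsilon u_C$, $\varepsilon<1$, are constructed in \cite{BKW}, and blowup criteria are given in \cite{BZ}. More recent studies of $u_C$ as a threshold include \cite{CW,NS,S}. The basic tool in this subject is the scalar equation for the mass contained in a ball, which requires radial symmetry.

\subsection*{Solutions without symmetry}
General data give global solutions when they are small in $M^{d/2}(\R^d)$, by a contraction argument \cite{Lem}, or when their $L^{d/2}$ norm is below an explicit constant \cite{CPZ,CCE}. One may also estimate a solution through its decreasing rearrangement, following \cite{DNR}. None of these approaches recovers \eqref{rad}. The first one is perturbative. The other two fail already for a thin spherical shell, which may satisfy \eqref{rad} while its rearrangement has an arbitrarily large concentration.

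\subsection*{Summary of the results}
We measure a nonnegative Radon measure $\mu$ by its \emph{Hardy constant} (or form bound)
\begin{equation}\label{gamma}
\gamma(\mu)=\sup\Big\{\int\chi^2\dd\mu:\ \chi\in C_c^\infty(\R^d),\ \int|\nabla\chi|^2\dd x\le1\Big\}.
\end{equation}
The classical Hardy inequality says that $\gamma(u_C)=\frac8{d-2}$, and all radial data satisfying \eqref{rad} have $\gamma(u_0)<\frac{8}{d-2}$. We prove that the condition $\gamma(u_0)\le\frac8{d+K}$, with an absolute constant $K$, suffices for global existence with no other assumption. We also prove that the condition $\gamma(u_0)<\frac8{d-2}$ does not suffice in any dimension.

The comparison principle is replaced by a monotone quantity, namely
$$\gamma\Big(u(t)+\frac2d|\nabla v(t)|^2\Big).$$
The idea of following the ground state of a Schr\"odinger operator along a flow is borrowed from Perelman's work on the Ricci flow \cite{P}. To apply it to the nonlocal equation \eqref{KS}, we need a version of a theorem of Maz'ya and Verbitsky \cite{MV} in which the dependence on $d$ is controlled.

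\subsection*{Notation}
The letter $C$ denotes \emph{absolute} constants, independent of $d$. Constants depending on $d$ are denoted by $C_d$ and $c_d$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. Vectors and tensors carry the Euclidean norm, so that $\|D^2\chi\|=\|\Delta\chi\|$. Our $L^2$ estimates for scalar test functions extend to tensor-valued ones, with the same constants, by summation over components. The kernel of $\e^{s\Delta}$ is $G_s$, and
$$\|\mu\|_{M^p}=\sup_{x\in\R^d,\,R>0}R^{d/p-d}|\mu|(B(x,R)).$$
A mild solution is a solution of the equation
\begin{equation}\label{Duh}
u(t)=\e^{t\Delta}u_0-\int_0^t\nabla\cdot\e^{(t-s)\Delta}(u\nabla v)(s)\dd s.
\end{equation}

The functional $\gamma$ is monotone, sublinear, weakly lower semicontinuous, and invariant under translations and the scaling. It does not increase under convolution with a probability measure. Testing \eqref{gamma} with cutoff functions and with translates of $G_s^{1/2}$ gives
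\begin{equation}\label{besov}
\|\mu\|_{M^{d/2}}\le C_d\,\gamma(\mu),\qquad \|\e^{s\Delta}\mu\|_\infty\le\frac{d\,\gamma(\mu)}{8s}.
\end{equation}

\section{Statement of the results}

\begin{theorem}[Global-in-time solutions]\label{main}
There is an absolute constant $K>0$ with the following property. Let $d\ge3$ and let $u_0$ be a nonnegative Radon measure on $\R^d$ such that
\begin{equation}\label{hyp}
\gamma(u_0)\le\frac{8}{d+K}.
\end{equation}
Then problem \eqref{KS} has a nonnegative global-in-time mild solution, which is classical for $t>0$ and attains $u_0$ in the sense of distributions. For all $t>0$,
\begin{equation}\label{concl}
\gamma(u(t))\le\gamma(u_0)+K\gamma(u_0)^2,\qquad \|u(t)\|_\infty\le\frac{C_d}{t}.
\end{equation}
If $u_0$ has finite mass $M$, then also $\|u(t)\|_\infty\le C_dMt^{-d/2}$. If $u_0$ is a function in $M^p(\R^d)$ with any $p\in(\frac d2,d)$, then $u$ continues the unique local-in-time solution of \cite[Proposition 3.1]{BKP}.
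\end{theorem}

The proof takes three steps. Section \ref{sec:field} contains estimates of the nonlocal terms. The monotonicity property is derived in Section \ref{sec:apriori}, and it is converted into $L^\infty$ bounds in Section \ref{sec:cont}. First, we express \eqref{hyp} in terms comparable with \eqref{rad}.

\begin{corollary}[Sufficient conditions]\label{cor}
Let $\theta_d=\frac{d-2}{d+K}=1-O(1/d)$. The conclusions of Theorem \ref{main} hold if $u_0\ge0$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\displaystyle \sigma_dR^{2-d}\int_0^Ru_0(r\omega)r^{d-1}\dd r\le2\sigma_d\theta_d$ for all $R>0$ and a.e. $\omega\in\mathbb S^{d-1}$;
\item[(ii)] $u_0=\nabla\cdot F$ for a vector field with $|F(x)|\le2\theta_d/|x|$;
\item[(iii)] $u_0(A)\le\frac{2\theta_d}{d-2}\operatorname{cap}(A)$ for all compact sets $A$, where $\operatorname{cap}(A)$ is the infimum of $\|\nabla\chi\|^2$ over test functions with $\chi\ge1$ on $A$;
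\item[(iv)] $u_0(x)\le\frac{2(m-2)^2}{d+K}(x_1^2+\dots+x_m^2)^{-1}$ for some $3\le m\le d$.
\end{itemize}
They also hold for convex combinations of translates and rotations of such data.
\end{corollary}

\begin{proof}
Under (ii), the Hardy inequality gives
$$\int\chi^2\dd u_0\le4\theta_d\big\||x|^{-1}\chi\big\|\,\|\nabla\chi\|\le\frac{8\theta_d}{d-2}\|\nabla\chi\|^2,$$
which is \eqref{hyp}. Condition (i) implies (ii) with $F(R\omega)=\omega R^{1-d}\int_0^Ru_0(r\omega)r^{d-1}\dd r$. For (iii), use Maz'ya's inequality $\gamma(\mu)\le4\sup_A\mu(A)/\operatorname{cap}(A)$, see \cite[Chapter 2]{M}. For (iv), use the Hardy inequality in $\R^m$. Finally, $\gamma$ is convex and invariant under isometries.
\end{proof}

For radial functions, (i) reads $\xn u_0\xn\le2\sigma_d\theta_d$. Thus both the symmetry and the $M^p$ assumption in \cite[Theorem 2.1]{BKP} are removed at the cost of the factor $\theta_d$. Condition (iv) with $m=d-1$ allows a singularity of almost the Chandrasekhar strength along a whole line. The rearrangement of such a datum is identically infinite.

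It is natural to ask whether \eqref{hyp} can be replaced by $\gamma(u_0)<\gamma(u_C)$. The answer is negative.

\begin{theorem}[Optimality]\label{opt}
For each $d\ge3$ there is a bounded, compactly supported, radial function $u_0\ge0$ with $\gamma(u_0)<\frac8{d-2}$ whose solution blows up in finite time. Hence the supremum $\gamma_d$ of the numbers $a$ such that $\gamma(u_0)\le a$ guarantees global existence satisfies
$$d-2<\frac8{\gamma_d}\le d+K.$$
\end{theorem}

The proof is in Appendix \ref{app}. We note there that $\theta_d$ cannot be replaced by $\frac d{d-1}$ in (i) or (ii), so these conditions are also optimal up to a factor $1+O(1/d)$.

\begin{remark}
We do not compute $K$. For a fixed low dimension, the existence statement is therefore a small data result, and the point of Theorem \ref{main} is that $K$ does not depend on $d$. Some radial data with $2\sigma_d\theta_d<\xn u_0\xn<2\sigma_d$ are covered by \cite{BKP} but not by \eqref{hyp}. By Theorem \ref{opt}, no upper bound on $\gamma(u_0)$ can cover all of them. We do not know whether $\theta_d$ may be replaced by $1$ in (i). Uniqueness for general measure data is not claimed.
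\end{remark}

\section{Estimates of the nonlocal terms}\label{sec:field}

In this section $u\ge0$ is a fixed Schwartz function, and
$$\gamma=\gamma(u),\qquad v=E_d*u,\qquad b=\nabla v,\qquad q=-E_d*\nabla\cdot(ub).$$
The function $q$ appears because $v_t=\Delta v+q$ for solutions of \eqref{KS}. Since $u=-\nabla\cdot b$,
\begin{equation}\label{stress}
ub=-\nabla\cdot(b\otimes b)+\tfrac12\nabla|b|^2 .
\end{equation}

\begin{proposition}\label{field}
For all $\chi\in H^2(\R^d)$ we have
\begin{align}
\|b\chi\|&\le C\sqrt d\,\gamma\|\nabla\chi\|,\label{b}\\
\|(b-\e^{\Delta}b)\chi\|&\le C\gamma\big(\|\nabla\chi\|+\|\Delta\chi\|\big),\label{bhigh}\\
\|q\chi\|&\le C\big\||b|^2\chi\big\|+Cd\gamma^2\|\Delta\chi\|.\label{q}
\end{align}
\end{proposition}

Inequality \eqref{b} means that $\gamma(|b|^2)\le Cd\gamma^2$. With $C_d$ in place of $C\sqrt d$ it is due to Maz'ya and Verbitsky \cite{MV}.

Let $P_j$ and $S_j$, $j\in\mathbb Z$, be the orthogonal projections onto the frequencies $2^j\le|\xi|<2^{j+1}$ and $|\xi|<2^{j-2}$, respectively. For a bounded function $y$ we shall use the decomposition
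\begin{equation}\label{decomp}
P_j(y\chi)=P_j(yS_j\chi)+\sum_{l\ge j-2}P_j(yP_l\chi).
\end{equation}
By duality and the Cauchy--Schwarz inequality, the pointwise bound $|g|\le W|F|$ implies
\begin{equation}\label{dual}
\|(-\Delta)^{-1/2}g\|\le\gamma(W)\|\nabla F\|,\qquad \|P_jg\|\le2^{j+1}\gamma(W)\|\nabla F\|.
\end{equation}
The next two lemmas deal with the first term in \eqref{decomp}.

\begin{lemma}\label{triang}
Let $W\ge0$ be bounded, $F\in H^1$, and $|g_j|\le W|S_jF|$ for $j\in\mathbb Z$. Then
$$\sum_j4^{-j}\|P_jg_j\|^2\le C\gamma(W)^2\|\nabla F\|^2.$$
\end{lemma}

\begin{proof}
Let $\Phi$ minimize $\|\nabla\Phi\|$ among the functions in $\dot H^1$ with $\Phi\ge|F|$. Then $\|\nabla\Phi\|\le\|\nabla F\|$ and $\Phi$ is superharmonic, so $|\e^{s\Delta}F|\le\e^{s\Delta}\Phi\le\Phi$. By the Plancherel theorem, the functions $R_j=S_jF-\e^{4^{-j}\Delta}F$ satisfy $\sum_j\|\nabla R_j\|^2\le C\|\nabla F\|^2$. We split $g_j=g_j'+g_j''$ with $|g_j'|\le W\Phi$ and $|g_j''|\le W|R_j|$. The terms $g_j''$ are handled by \eqref{dual}. For $s\le4^{1-j}$ we have $\|P_jg_j'\|\le C\|\e^{s\Delta}g_j'\|\le C\|\e^{s\Delta}(W\Phi)\|$. Integrating the square over $4^{-j}\le s\le4^{1-j}$ and summing, we obtain
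$$\sum_j4^{-j}\|P_jg_j'\|^2\le C\int_0^\infty\|\e^{s\Delta}(W\Phi)\|^2\dd s\le C\|(-\Delta)^{-1/2}(W\Phi)\|^2,$$
and \eqref{dual} applies again.
\end{proof}

\begin{lemma}\label{iter}
Let $y$ be a smooth function such that $(1+|x|)y$, $\nabla y$ and $D^2y$ are bounded, and fix $j$. For $\chi=S_j\chi\in L^2$,
\begin{equation}\label{star}
\|P_j(y\chi)\|\le\|P_j\Delta^{-1}(\chi\Delta y)\|+2^{1-j}\|P_j(y\nabla\chi)\|+4^{-j}\|P_j(y\Delta\chi)\|.
\end{equation}
If the first term on the right is at most $a\|\nabla\chi\|$ for all such $\chi$, then $\|P_j(y\chi)\|\le3a\|\nabla\chi\|$.
\end{lemma}

\begin{proof}
Inequality \eqref{star} follows from $\Delta(y\chi)=\chi\Delta y+2\nabla\cdot(y\nabla\chi)-y\Delta\chi$. Let $z$ be the supremum of $\|P_j(y\chi)\|/\|\nabla\chi\|$ over $\chi=S_j\chi\neq0$. It is finite by the Hardy inequality. Since $\|D^{n+1}\chi\|\le2^{j-2}\|D^n\chi\|$, we get $z\le a+\frac12z+\frac1{16}z$.
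\end{proof}

\begin{proof}[Proof of \eqref{b} and \eqref{bhigh}]
First let $\chi=S_j\chi$. By \eqref{dual}, Lemma \ref{iter} applies to $y=v$ with $a=2^{-j}\gamma$, so $\|P_j(v\chi)\|\le3\cdot2^{-j}\gamma\|\nabla\chi\|$. Using this for $\nabla\chi$ and $\Delta\chi$ in \eqref{star}, we get
$$\|P_j(v\chi)\|\le4^{-j}\big(\|P_j(u\chi)\|+C\gamma\|D^2\chi\|\big).$$
Since $b\chi=\nabla(v\chi)-v\nabla\chi$, it follows that
$$\|P_j(b\chi)\|\le C2^{-j}\big(\|P_j(u\chi)\|+\gamma\|D^2\chi\|\big).$$
For general $\chi$, we apply this to $S_j\chi$. Lemma \ref{triang} and the bound $\sum_j4^{-j}\|D^2S_j\chi\|^2\le C\|\nabla\chi\|^2$ give
\begin{equation}\label{HO}
\sum_j\|P_j(bS_j\chi)\|^2\le C\gamma^2\|\nabla\chi\|^2.
\end{equation}
The same holds for $\e^\Delta b$, which is the field generated by $\e^\Delta u$.

For the remaining terms in \eqref{decomp}, we write $b=\int_0^\infty\nabla\e^{s\Delta}u\dd s$ and use the formula
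$$\nabla\e^{s\Delta}g(x)=(2s)^{-1/2}\,\mathbb E\big[Z\,g(x+\sqrt{2s}Z)\big],$$
where $Z$ is a standard Gaussian vector in $\R^d$. It shows that $\|\nabla\e^{s\Delta}g\|_\infty\le(2s)^{-1/2}\|g\|_\infty$. Thus, by \eqref{besov}, $\|\nabla\e^{s\Delta}u\|_\infty\le\frac14d\gamma s^{-3/2}$ and
\begin{equation}\label{low}
\|\e^{s\Delta}b\|_\infty\le d\gamma s^{-1/2}.
\end{equation}
Moreover, $\mathbb E\|\nabla(Z\cdot F)\|^2=\|\nabla F\|^2$ for every vector field $F$. So the same formula and the translation invariance of $\gamma$ give $|\int\chi F\cdot\nabla\e^{s\Delta}u|\le(2s)^{-1/2}\gamma\|\nabla\chi\|\|\nabla F\|$, that is,
\begin{equation}\label{grad}
\|(-\Delta)^{-1/2}(\chi\nabla\e^{s\Delta}u)\|\le(2s)^{-1/2}\gamma\|\nabla\chi\|.
\end{equation}
Integration in $s$ yields
\begin{equation}\label{block}
\big\|P_j\big((b-\e^{s\Delta}b)P_l\chi\big)\big\|\le C\gamma\sqrt s\,2^{j+l}\|P_l\chi\|.
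\end{equation}
For $s=1$ the right-hand side is at most $C\gamma2^{j-l}\|P_l\Delta\chi\|$. For $s=d\,2^{-j-l}$, estimates \eqref{low} and \eqref{block} give $\|P_j(bP_l\chi)\|\le C\sqrt d\,\gamma\,2^{(j-l)/2}\|P_l\nabla\chi\|$. In both cases we sum over $l\ge j-2$ by the Young inequality for sequences and add \eqref{HO}.
\end{proof}

The same argument applied to $q$ would lose a factor growing with $d$ in the terms with $|l-j|\le2$. The following lemma avoids this loss.

\begin{lemma}\label{single}
If $\chi$ is real and $\|D^n\chi\|\le\lambda^n$ for $0\le n\le4$, then $|\int q\chi^2\dd x|\le Cd\gamma^2\lambda^2$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{claim}
\Big|\int\big(q-\e^{d\lambda^{-2}\Delta}q\big)\chi^2\dd x\Big|\le Cd\gamma^2\lambda^2.
\end{equation}
Indeed, $\|D^nG_s^{1/2}\|^2=d(d+2)\cdots(d+2n-2)(8s)^{-n}$, so the translates of $G_s^{1/2}$ are admissible with $\lambda^2=d/s$. Then \eqref{claim} gives $\|\e^{s\Delta}q-\e^{2s\Delta}q\|_\infty\le Cd^2\gamma^2/s$. Summing over $s=2^id\lambda^{-2}$, $i\ge0$, we get $\|\e^{d\lambda^{-2}\Delta}q\|_\infty\le Cd\gamma^2\lambda^2$, and the lemma follows.

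By scaling, we prove \eqref{claim} for $\lambda=1$ only. Let $\Pi_s=\e^{s\Delta}(\chi^2)$. For bounded vector fields $a,a'$ define
\begin{gather*}
\cM_s(a,a')=\int\Pi_s\,a\cdot a'\dd x,\qquad \cH_s(a,a')=\int D^2\Pi_s(a,a')\dd x,\\
\cQ_s(a,a')=\iint\chi^2(z)G_s(x-z)\frac{(x-z)\cdot a(x)}{2s}\,\frac{(x-z)\cdot a'(x)}{2s}\dd x\dd z.
\end{gather*}
The form $\cQ_s$ is nonnegative and $\cQ_s=\cH_s+\frac1{2s}\cM_s$. The integral in \eqref{claim} equals $\int_0^d\int ub\cdot\nabla\Pi_s\dd x\dd s$, and by \eqref{stress}
\begin{equation}\label{T}
\int ub\cdot\nabla\Pi_s\dd x=\cH_s(b,b)-\tfrac12\partial_s\cM_s(b,b).
\end{equation}

Put $\bar u=\e^\Delta u$, $\bar b=\e^\Delta b$ and $b'=b-\bar b$. By \eqref{dual} and \eqref{grad},
$$\|\bar u\chi\|=\|(-\Delta)^{-1/2}\nabla(\bar u\chi)\|\le2\gamma.$$
By \eqref{b} and \eqref{bhigh}, for $n\le2$ the norms $\|\,|b|\,D^n\chi\|$ and $\|\,|\bar b|\,D^n\chi\|$ are at most $C\sqrt d\,\gamma$, while $\|\,|b'|\,D^n\chi\|\le C\gamma$. These bounds hold for all translates of $\chi$, and $\Pi_s$ is an average of translates of $\chi^2$. Hence, for all $s\ge0$,
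\begin{equation}\label{forms}
\begin{aligned}
\cM_s(b,b)+\cM_s(\bar b,\bar b)&\le Cd\gamma^2,\\
|\cH_s(\bar b,b')|+|\cM_s(\bar b,b')|&\le C\sqrt d\,\gamma^2,\\
|\cH_s(b',b')|+\cM_s(b',b')+\textstyle\int\Pi_s\bar u^2\dd x&\le C\gamma^2.
\end{aligned}
\end{equation}
In view of \eqref{T} and \eqref{forms}, it remains to bound the integrals of $\cH_s(\bar b,\bar b)$ and $\cH_s(\bar b,b')$ over $0<s<d$ by $Cd\gamma^2$ in absolute value.

Write $Q(s)=\cQ_s(\bar b,\bar b)$, $N(s)=\cM_s(\bar b,\bar b)$ and $I(s)=\int\bar u\bar b\cdot\nabla\Pi_s\dd x$. By the Cauchy--Schwarz inequality,
$$|I|\le\Big(\int\Pi_s\bar u^2\dd x\Big)^{1/2}Q^{1/2}\le C\gamma Q^{1/2}.$$
Identity \eqref{T} for $\bar u$ reads $Q=I+\frac{(sN)'}{2s}$. Therefore $sQ\le C\gamma^2s+(sN)'$, and $\int_0^\tau sQ\dd s\le Cd\gamma^2\tau$ for $\tau\le d$. This gives $\int_{\tau/2}^\tau Q^{1/2}\dd s\le C\gamma\sqrt{d\tau}$. Summing over $\tau=2^{-i}d$, we find
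$$\int_0^dQ^{1/2}\dd s\le Cd\gamma.$$
Since $\cH_s(\bar b,\bar b)=I+\frac12N'$, the first required bound follows. For the mixed term we use \eqref{forms} when $s\le1$, and for $s\ge1$ we use
$$|\cH_s(\bar b,b')|\le Q^{1/2}\cQ_s(b',b')^{1/2}+\frac{|\cM_s(\bar b,b')|}{2s}\le C\gamma Q^{1/2}+\frac{C\sqrt d\,\gamma^2}{s}.$$
As $\sqrt d\log d\le d$, the proof is complete.
\end{proof}

\begin{proof}[Proof of \eqref{q}]
Let $\eta=d\gamma^2$, $m=b\otimes b$ and $y=q-\frac12|b|^2$. Then $|m|=|b|^2$ and $\gamma(|m|)\le C\eta$, and it suffices to estimate $\|y\chi\|$. By \eqref{stress}, $-\Delta y=\partial_i\partial_km_{ik}$ (with summation over $i,k$), whence
$$-\chi\Delta y=\partial_i\partial_k(m_{ik}\chi)-2\partial_i(m_{ik}\partial_k\chi)+m_{ik}\partial_i\partial_k\chi.$$
For $\chi=S_j\chi$, this identity and \eqref{dual} give
$$\|P_j\Delta^{-1}(\chi\Delta y)\|\le\|P_j(m\chi)\|+2^{1-j}\|P_j(m\nabla\chi)\|+C\eta2^{-j}\|D^3\chi\|.$$
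By \eqref{dual} again, the last two terms are at most $C\eta\|D^2\chi\|$, and the whole sum is at most $C\eta2^j\|\nabla\chi\|$. We now obtain in turn
\begin{align}
\|P_j(y\chi)\|&\le C\eta2^j\|\nabla\chi\|,\label{y1}\\
\|P_j(y\chi)\|&\le\|P_j(m\chi)\|+C\eta\|D^2\chi\|,\label{y2}\\
\|P_j(y\chi)\|&\le\|P_j(m\chi)\|+C2^{-j}\big(\|P_j(m\nabla\chi)\|+\|P_j(m\otimes\nabla\chi)\|+\eta\|D^3\chi\|\big).\label{y3}
\end{align}
Here \eqref{y1} is Lemma \ref{iter}. Estimate \eqref{y2} follows from \eqref{star} with \eqref{y1} applied to $\nabla\chi$ and $\Delta\chi$. Estimate \eqref{y3} follows from \eqref{star} with \eqref{y2} applied to $\nabla\chi$ and \eqref{y1} applied to $\Delta\chi$.

For general $\chi\in H^2$ we apply \eqref{y3} to $S_j\chi$. The first term is bounded by $\|P_j(m\chi)\|+C\eta2^j\|\nabla(\chi-S_j\chi)\|$. The next two are covered by Lemma \ref{triang} with $W=|m|$ and $F=\nabla\chi$. Moreover,
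$$\sum_j\big(4^j\|\nabla(\chi-S_j\chi)\|^2+4^{-j}\|D^3S_j\chi\|^2\big)\le C\|\Delta\chi\|^2.$$
Altogether,
$$\sum_j\|P_j(yS_j\chi)\|^2\le C\|m\chi\|^2+C\eta^2\|\Delta\chi\|^2.$$

Finally, we claim that for $l\ge j-2$
$$\|P_j(yP_l\chi)\|\le C\eta2^{j+l}\|P_l\chi\|\le C\eta2^{j-l}\|P_l\Delta\chi\|.$$
For $l\ge j+3$ we have $P_j=S_lP_j$, so this is the adjoint of \eqref{y1} with $l$ in place of $j$. For $|l-j|\le2$ it follows from Lemma \ref{single} with $\lambda=2^{j+3}$ by polarization, together with \eqref{dual} for the term $\frac12|b|^2$. Decomposition \eqref{decomp} and the Young inequality conclude the proof.
\end{proof}

\section{A priori estimate of the Hardy constant}\label{sec:apriori}

Let $0\le u_0\in C_c^\infty(\R^d)$, $u_0\not\equiv0$. By the standard local theory, \eqref{KS} has a nonnegative solution which is a smooth function of $t\in[0,T_{\max})$ with values in the Schwartz class. If $T_{\max}<\infty$, then $\|u(t)\|_\infty$ is unbounded. We keep the notation $v,b,q$ and put
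$$V=u+\frac2d|b|^2,\qquad\Gamma(t)=\gamma(V(t)).$$

\begin{proposition}\label{mono}
There is an absolute constant $K_0\ge2$ such that $\Gamma$ is nonincreasing on $[0,T_{\max})$ whenever $\Gamma(0)<8/(d+K_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ground state.} The map $t\mapsto V(t)\in L^{d/2}$ is of class $C^1$, so $\Gamma$ is locally Lipschitz by the Sobolev inequality. It suffices to show that $\Gamma'(t)\le0$ at each point of differentiability where
$$\kappa\equiv8/\Gamma(t)\ge d+K_0.$$
Fix such $t$. Since $V\in L^{d/2}$, the form $\int V\chi^2$ is weakly continuous on $\dot H^1$. Thus the supremum defining $\Gamma$ is attained at a smooth function $\psi>0$ with
$$\|\nabla\psi\|=1,\qquad-\Delta\psi=\frac\kappa8V\psi.$$
We have $D^nV=O(|x|^{-4-n})$ at infinity. Iteration of the formula $\psi=\frac\kappa8E_d*(V\psi)$ and interior elliptic estimates show that $\psi$ is comparable with $(1+|x|)^{2-d}$ and that $D^n\psi=O(|x|^{2-d-n})$. Hence $f=2\log\psi$ satisfies $D^nf=O(|x|^{-n})$ for $n\ge1$. These bounds justify the integrations by parts below. They also allow us to use \eqref{q} with $\chi=\psi$, after a cutoff.

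Write $\av{g}=\int g\psi^2\dd x$. Since $\Gamma(t')\ge\av{V(t')}$ with equality at $t'=t$, we have $\Gamma'(t)=\av{V_t}$. From $b_t=\Delta b+\nabla q$ we obtain
\begin{equation}\label{Vt}
\begin{gathered}
\av{V_t}=\av{\Delta V-\nabla\cdot(Vb)}+\frac2d(R-2B),\\
B=\av{|D^2v|^2},\qquad R=\av{\nabla\cdot(|b|^2b)+2b\cdot\nabla q}.
\end{gathered}
\end{equation}
Let $D^2_\circ f=D^2f-\frac{\Delta f}d\,\mathrm{Id}$ be the traceless part of the Hessian, and put
$$A=\frac{4d}{\kappa^2}\av{|D^2f|^2},\qquad\Sigma=\frac{d^2}{\kappa^2}\av{|D_\circ^2f|^2}.$$
Note that
\begin{equation}\label{lap}
\av{(\Delta f)^2}=d\av{|D^2f|^2}-d\av{|D^2_\circ f|^2}=\frac{\kappa^2}{4}\Big(A-\frac4d\Sigma\Big).
\end{equation}

\emph{Step 2: the principal terms.} The equation for $\psi$ reads $\frac\kappa2V=-2\Delta f-|\nabla f|^2$. It implies $\psi^2\nabla V=-\frac4\kappa\nabla\cdot(\psi^2D^2f)$. Multiplying by $b$ and by $\nabla f$ and integrating, we get
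\begin{equation}\label{parts}
\av{b\cdot\nabla V}=\frac4\kappa\av{D^2v:D^2f},\qquad\av{\Delta V}=-\av{\nabla f\cdot\nabla V}=-\frac\kappa dA.
\end{equation}
The second formula is the classical expression for the dissipation of the Fisher information under the heat flow. Let $z=\psi^{-2}\Delta(\psi^2)=\Delta f+|\nabla f|^2$. Then $-\Delta f=\frac\kappa2V+z$ and $\av{Vz}=\av{\Delta V}$, so that $\av{(\Delta f)^2}\ge\frac{\kappa^2}4\av{V^2}-\frac{\kappa^2}dA$. By \eqref{lap},
\begin{equation}\label{V2}
\av{V^2}\le\Big(1+\frac4d\Big)A-\frac4d\Sigma\le3A.
\end{equation}
(Inequalities of this kind between the second derivatives of $\psi$ and of $\log\psi$ are known from \cite{JM,GST}.) Since $\nabla\cdot b=-u$ and $0\le u\le V$, relations \eqref{lap}--\eqref{V2} yield
\begin{align*}
-\av{\nabla\cdot(Vb)}&=\av{uV}+\frac4{\kappa d}\av{u\Delta f}-\frac4\kappa\av{D^2v:D_\circ^2f}\\
&\le\Big(1+\frac4d\Big)A-\frac4d\Sigma+\frac{2\sqrt3}dA+\frac4d\sqrt{B\Sigma}.
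\end{align*}
Inserting this and \eqref{parts} into \eqref{Vt}, and using $2\sqrt{B\Sigma}\le B+\Sigma$, we arrive at
\begin{equation}\label{key}
d\,\Gamma'(t)\le-(\kappa-d-8)A-2\Sigma-2B+2R.
\end{equation}
The term $\frac2d|b|^2$ was included in $V$ in order to obtain the negative sign of $B$ here.

\emph{Step 3: the remainder.} Let $J=\av{|b|^4}$ and $Lv=\Delta v+\nabla f\cdot\nabla v$. Then
$$R=\av{-u|b|^2+2D^2v(b,b)}-2\av{qLv}\le2\sqrt{BJ}+2\av{q^2}^{1/2}\av{(Lv)^2}^{1/2}.$$
As $\gamma(u)\le8/\kappa$, inequality \eqref{b} applied to the components of $b\psi$ gives
$$J\le\frac{Cd}{\kappa^2}\|\nabla(b\psi)\|^2=\frac{Cd}{\kappa^2}\Big(B+\frac\kappa8\av{V|b|^2}\Big)\le\frac{Cd}{\kappa^2}B+\frac{Cd}\kappa\sqrt{AJ}.$$
We absorb $J$ on the left. Then we use \eqref{q} and $\|\Delta\psi\|^2=\frac{\kappa^2}{64}\av{V^2}$. The result is
\begin{equation}\label{J}
J+\av{q^2}\le\frac{Cd^2}{\kappa^2}\Big(A+\frac Bd\Big).
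\end{equation}
The Bochner identity for the weight $\e^f$, together with \eqref{lap} and \eqref{J}, gives
$$\av{(Lv)^2}=B-\av{D^2f(b,b)}\le B+\frac\kappa d\sqrt J\big(\sqrt A+\sqrt\Sigma\big)\le C(A+B+\Sigma).$$
Since $\kappa\ge d$, we conclude that
$$2R\le C\Big(A+\frac d{\kappa^2}B\Big)^{1/2}(A+B+\Sigma)^{1/2}\le A+B+\Sigma+C_0\Big(A+\frac d{\kappa^2}B\Big)$$
with an absolute constant $C_0$ which does not depend on $K_0$. Take $K_0=C_0+9$. Then $\kappa^2\ge4dK_0$, so $C_0d/\kappa^2\le1$, and the right-hand side of \eqref{key} is nonpositive.
\end{proof}

By \eqref{b}, $\Gamma(0)\le\gamma(u_0)+C_1\gamma(u_0)^2$ with an absolute constant $C_1$. Hence $8/\Gamma(0)\ge8/\gamma(u_0)-8C_1$. We now fix
$$K=K_0+8C_1+1.$$
Under assumption \eqref{hyp}, Proposition \ref{mono} gives
\begin{equation}\label{apriori}
\gamma(u(t))\le\min\Big\{\gamma(u_0)+K\gamma(u_0)^2,\ \frac8{d+2}\Big\}\qquad\text{for }0\le t<T_{\max}.
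\end{equation}

\section{Decay estimates and continuation of solutions}\label{sec:cont}

We need the following consequences of the Morrey space estimates of \cite{GM}, in the form used in \cite[Section 3]{BKP}. For $p\in(\frac d2,d)$ and $b=\nabla E_d*u$, with constants depending on $d$ and $p$,
\begin{equation}\label{morrey}
\begin{gathered}
\|\e^{t\Delta}u\|_\infty\lesssim t^{-\frac d{2p}}\|u\|_{M^p},\qquad
\|\nabla\cdot\e^{t\Delta}(ub)\|_\infty\lesssim t^{-\frac d{2p}}\|u\|_{M^p}\|u\|_\infty,\\
\|\nabla\cdot\e^{t\Delta}(ub)\|_{M^p}\lesssim t^{-\frac12}\|u\|_{M^p}\|b\|_\infty,\qquad
\|b\|_\infty\lesssim\|u\|_{M^p}^{p/d}\|u\|_\infty^{1-p/d}.
\end{gathered}
\end{equation}
The last inequality also holds for $p=d/2$.

\begin{lemma}\label{smooth}
Let $0\le u_0\in C_c^\infty(\R^d)$ satisfy \eqref{hyp}. Then $T_{\max}=\infty$ and
$$\|u(t)\|_\infty\le C_d\min\big\{t^{-1},\,t^{-d/2}\|u_0\|_1\big\},\qquad\|b(t)\|_\infty\le C_dt^{-1/2}.$$
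\end{lemma}

\begin{proof}
We localize the usual $L^p$ estimate (cf. \cite{CPZ} and \cite[Section 5]{BKP}). Take $p=\frac{d+1}2$, so that $\frac4p>\frac8{d+2}$. We have
$$\partial_tu^p=\Delta u^p-\nabla\cdot(u^pb)-\frac{4(p-1)}p|\nabla u^{p/2}|^2+(p-1)u^{p+1}.$$
Let $\zeta=\exp(-\sqrt{1+|x-x_0|^2})$, $w=\zeta u^{p/2}$ and $Y=\|w\|^2$. We multiply by $\zeta^2$ and integrate. Using \eqref{apriori} and \eqref{b}, we get
\begin{align*}
Y'&\le-(p-1)\Big(\frac4p-\gamma(u)\Big)\|\nabla w\|^2+C_d\|w\|\big(\|\nabla w\|+\|bw\|+\|w\|\big)\\
&\le-c_d\|\nabla w\|^2+C_dY.
\end{align*}
By the H\"older and Sobolev inequalities, there is $\vartheta=\vartheta(d)\in(0,1)$ such that
\begin{equation}\label{nash}
Y\le C_d\|\nabla w\|^{2\vartheta}\Big(\int\zeta^{2/p}u\dd x\Big)^{p(1-\vartheta)}.
\end{equation}
The last integral is at most $\gamma(u)\|\nabla\zeta^{1/p}\|^2\le C_d$. Hence $Y'\le-c_dY^{1/\vartheta}+C_dY$. If $T_{\max}>1$, this gives $Y(1)\le C_d$, independently of $Y(0)$ and $x_0$. By scaling,
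$$\int_{B(x_0,\sqrt t)}u(x,t)^p\dd x\le C_dt^{d/2-p}\qquad\text{for }0<t<T_{\max}.$$
We use this bound and the H\"older inequality on balls of radius at most $\sqrt t$, and \eqref{besov} on larger balls. This shows that $\|u(t)\|_{M^p}\le C_dt^{\frac d{2p}-1}$.

If $T_{\max}>1$, the Duhamel formula started at time $\frac12$ and \eqref{morrey} now give
$$\|u(t)\|_\infty\le C_d\big(t-\tfrac12\big)^{-\frac d{2p}}+C_d\int_{1/2}^t(t-s)^{-\frac d{2p}}\|u(s)\|_\infty\dd s,\qquad\tfrac12<t\le1.$$
The singular Gronwall lemma yields $\|u(1)\|_\infty\le C_d$. By scaling, $\|u(t)\|_\infty\le C_d/t$ for $t<T_{\max}$. Thus $T_{\max}=\infty$, and the bound for $b$ follows from \eqref{besov} and \eqref{morrey}.

Finally, for $\zeta\equiv1$ we have $Y'\le-c_d\|\nabla w\|^2$, and \eqref{nash} gives $\|u(\frac12)\|_p\le C_d\|u_0\|_1$. Since $|b|\le C_d$ for $\frac12\le t\le1$, the Duhamel formula and the Gronwall lemma imply $\|u(1)\|_\infty\le C_d\|u_0\|_1$. One more rescaling completes the proof.
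\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0^n\in C_c^\infty$ be the restriction of $u_0$ to $B(0,n)$, mollified at the scale $1/n$. Then $\gamma(u_0^n)\le\gamma(u_0)$. The corresponding solutions $u^n$, with fields $b^n$, are global and satisfy \eqref{apriori} and the bounds of Lemma \ref{smooth}.

For $t\ge t_0>0$, both $u^n$ and $b^n$ are uniformly bounded. Interior estimates for the parabolic equation and for $-\Delta b^n=\nabla u^n$ then bound all spatial derivatives of $u^n$, $b^n$ and $u^n_t$. So a subsequence converges, with all spatial derivatives, locally uniformly in $\R^d\times(0,\infty)$ to a function $u\ge0$. By \eqref{besov},
$$\int_{\{|x-y|>R\}}|x-y|^{1-d}u^n(y,t)\dd y\le C_d/R.$$
Hence $b^n\to\nabla E_d*u$ locally uniformly, and $u$ is a classical solution. The bounds \eqref{concl} and the estimate for finite mass pass to the limit.

The flux $u^nb^n(s)$ is bounded by $C_ds^{-1/2}$ in $M^{d/2}$ and by $C_ds^{-3/2}$ in $L^\infty$. So \eqref{Duh} passes to the limit by dominated convergence. The first of these bounds also shows that the integral term in \eqref{Duh} is $O(\sqrt t)$ when paired with a test function. Thus $u(t)\to u_0$ in the sense of distributions.

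Suppose that $u_0\in M^p$ with $p\in(\frac d2,d)$. By \eqref{morrey}, the continuous functions
$$X_n(t)=\sup_{s\le t}\big(\|u^n(s)\|_{M^p}+s^{\frac d{2p}}\|u^n(s)\|_\infty\big)$$
satisfy $X_n\lesssim\|u_0\|_{M^p}+t^{1-\frac d{2p}}X_n^2$. Hence they are uniformly bounded on an interval independent of $n$. For later times, the $M^p$ norm is controlled by the $M^{d/2}$ and $L^\infty$ norms. So, on every bounded time interval, $u$ is bounded and weakly continuous in $M^{d/2}\cap M^p$, and $t^{\frac d{2p}}\|u(t)\|_\infty$ is bounded. This is the uniqueness class of \cite[Proposition 3.1]{BKP}.
\end{proof}

\appendix

\section{Blowing up solutions}\label{app}

We use the following criterion of Biler and Zienkiewicz \cite[Theorem 2.2]{BZ}. A nonnegative radial solution blows up not later than at time $T$ if
$$T\e^{T\Delta}u_0(0)>\beta_d\equiv\frac{16}{\Gamma(d/2)}\int_0^\infty\frac{\varrho^{d+1}\e^{-\varrho^2}}{2(d-2)+4\varrho^2}\dd\varrho.$$
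In this appendix $\Gamma$ is the Euler function. Let $n=\frac d2-1$, and let $X$ be a random variable with the density $\phi(x)=x^n\e^{-x}/\Gamma(n+1)$, $x>0$. This is the law of $|x|^2/4$ with respect to $G_1$, and $\mathbb EX=d/2$. By the Jensen inequality,
\begin{equation}\label{jensen}
\beta_d=\mathbb E\,\frac{4X}{d-2+2X}<\frac d{d-1}.
\end{equation}
Since $\e^\Delta u_C(0)=1$, suitable bounded and compactly supported truncations of $\frac d{d-1}u_C$ lead to blowup. So $\theta_d$ cannot be replaced by $\frac d{d-1}$ in Corollary \ref{cor} (i), (ii).

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\psi(x)=\e^{-|x|^2/8}$ for $|x|^2\le4(d-2)$, and extend $\psi$ continuously by a multiple of $|x|^{2-d}$. The radial derivatives match, so $-\Delta\psi=W\psi$ with
$$W(x)=\frac14\Big(d-\frac{|x|^2}4\Big)\mathbf 1_{\{|x|^2<4(d-2)\}}\ge0.$$
The identity $\int(|\nabla\chi|^2-W\chi^2)=\int\psi^2|\nabla(\chi/\psi)|^2$ shows that $\gamma(W)\le1$. Moreover,
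$$8\,\e^\Delta W(0)=d-\varepsilon_d,\qquad\varepsilon_d=2\,\mathbb E\big[(d-X)\mathbf 1_{\{X\ge d-2\}}\big].$$
For $x\ge d-2=2n$ we have $(\log\phi)'\le-\frac12$. Using also $\Gamma(n+1)\ge\sqrt{2\pi n}\,(n/\e)^n$, we obtain
$$\varepsilon_d\le2\phi(2n)\int_0^2(2-s)\e^{-s/2}\dd s\le\frac8{\e}\,\frac{(2/\e)^n}{\sqrt{2\pi n}}.$$
The right-hand side is less than $1.43$ for $d=3$ and less than $0.87$ for $d\ge4$. In all cases $\varepsilon_d<\frac d{d-1}$, and therefore
$$\frac8{d-2}\,\e^\Delta W(0)>\frac d{d-1}.$$
By \eqref{jensen}, if $a<\frac8{d-2}$ is sufficiently close to $\frac8{d-2}$, the solution with $u_0=aW$ blows up not later than at $t=1$. Since $\gamma(u_0)\le a$, we get $\gamma_d<\frac8{d-2}$. The bound $\gamma_d\ge\frac8{d+K}$ is Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} P. Biler, G. Karch, D. Pilarczyk, {\it Global radial solutions in classical Keller--Segel model of chemotaxis}, arXiv:1807.02628.

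\bibitem{BKW} P. Biler, G. Karch, H. Wakui, {\it Large self-similar solutions of the parabolic-elliptic Keller--Segel model}, arXiv:2001.02571.

\bibitem{BZ} P. Biler, J. Zienkiewicz, {\it Blowing up radial solutions in the minimal Keller--Segel model of chemotaxis}, J. Evol. Equ. {\bf 19} (2019), 71--90; arXiv:1807.02633.

\bibitem{CCE} V. Calvez, L. Corrias, M. A. Ebde, {\it Blow-up, concentration phenomenon and global existence for the Keller--Segel model in high dimension}, Comm. Partial Differential Equations {\bf 37} (2012), 561--584.

\bibitem{CW} F. Colasuonno, M. Winkler, {\it Stability vs. instability of singular steady states in the parabolic-elliptic Keller--Segel system on $\R^n$}, arXiv:2309.15633.

\bibitem{CPZ} L. Corrias, B. Perthame, H. Zaag, {\it Global solutions of some chemotaxis and angiogenesis systems in high space dimensions}, Milan J. Math. {\bf 72} (2004), 1--28.

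\bibitem{DNR} J. I. D\'iaz, T. Nagai, J.-M. Rakotoson, {\it Symmetrization techniques on unbounded domains: application to a chemotaxis system on $\R^N$}, J. Differential Equations {\bf 145} (1998), 156--183.

\bibitem{GST} U. Gianazza, G. Savar\'e, G. Toscani, {\it The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation}, Arch. Rational Mech. Anal. {\bf 194} (2009), 133--220.

\bibitem{GM} Y. Giga, T. Miyakawa, {\it Navier--Stokes flow in $\R^3$ with measures as initial vorticity and Morrey spaces}, Comm. Partial Differential Equations {\bf 14} (1989), 577--618.

\bibitem{JM} A. J\"ungel, D. Matthes, {\it The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. {\bf 39} (2008), 1996--2015.

\bibitem{Lem} P.-G. Lemari\'e-Rieusset, {\it Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller--Segel equations in the whole space}, Adv. Differential Equations {\bf 18} (2013), 1189--1208.

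\bibitem{M} V. Maz'ya, {\it Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, {\it The Schr\"odinger operator on the energy space: boundedness and compactness criteria}, Acta Math. {\bf 188} (2002), 263--302.

\bibitem{N} Y. Naito, {\it Blow-up criteria for the classical Keller--Segel model of chemotaxis in higher dimensions}, J. Differential Equations {\bf 297} (2021), 144--174.

\bibitem{NS} Y. Naito, T. Senba, {\it Infinite time blow-up of solutions to the classical Keller--Segel model of chemotaxis in higher dimensions}, arXiv:2608.29522.

\bibitem{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{S} Y. Soga, {\it A sharp criterion and complete classification of global-in-time solutions and finite time blow-up of solutions to a chemotaxis system in supercritical dimensions}, arXiv:2601.15990.

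\end{thebibliography}

\end{document}
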